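\documentclass[reqno,11pt]{amsart}

\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\ls{\lesssim}
\def\eps{\varepsilon}
\def\p{\partial}
\def\d{\mathop{}\!\mathrm{d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathcal{Z}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\N{\mathcal{N}}
\def\E{\mathcal{E}}
\def\ee{\mathfrak{e}}
\def\Qf{Q^{\rm f}}
\def\Qs{Q^{\rm s}}
\def\Res{\operatorname{Res}}
\def\dv{\operatorname{div}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\agl}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\smallskip\noindent\underline{\textbf{#1}}.}

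\begin{document}

\title[The Reactive Boltzmann Equation]{Global Existence near Chemical Equilibrium and Compressible Euler Limit for the Reactive Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation on the three-dimensional torus for a gas mixture with a finite network of reversible reactions. Any number of molecules, at least two on each side, may take part in a reaction, so that dissociation and three-body recombination are included. We prove that small perturbations of a chemical equilibrium in a polynomially weighted space give unique global solutions, which relax exponentially. We also justify the reactive Euler equations: every smooth solution with positive densities and temperature, whatever its amplitude, is approximated by kinetic solutions with an error of the order of the Knudsen number. Slow reactions lead to the law of mass action and fast reactions to local chemical equilibrium. The main tool is a splitting of the linearized operator that holds for any number of colliding molecules.

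\vspace*{5pt}
\noindent\textit{Keywords}: Reactive Boltzmann equation; Global existence; Hydrodynamic limit; Law of mass action; A priori estimate.

\noindent\textit{2020 Mathematics Subject Classification}: 35Q20, 35Q31, 76P05, 76V05, 82C40
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a hot rarefied gas, a collision can change the chemical nature of the molecules and even their number. Such gases occur in combustion and in hypersonic flight. They are described by a Boltzmann equation at the kinetic level, and by the Euler equations with chemical source terms at the macroscopic level. The formal passage from one description to the other is classical \cite{Gio}, but it has lacked the mathematical justification that is available for inert gases.

We consider the reactive Boltzmann equation
\begin{equation}\label{eq:B}
\p_tF+v\cdot\nabla_xF=\frac1\eps\,\Qf(F)+\Qs(F),\qquad F|_{t=0}=F_0,
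\end{equation}
for $x\in\T^3=\R^3/\mathbb Z^3$. Here $\eps\in(0,1]$ is the Knudsen number, $\Qf$ collects the elastic collisions and the fast reactions, and $\Qs$ collects the slow reactions.

There are $N$ species $A_1,\dots,A_N$, with masses $m_i>0$, internal energies $e_i\ge0$ and statistical weights $d_i>0$. The state of a molecule is $z=(i,v)\in\Z=\{1,\dots,N\}\times\R^3$, and $F(t,x,z)$ is a density with respect to $\d z=\sum_id_i\d v$. We write $E(z)=e_i+\frac12m_i|v|^2$ and $\agl z=(1+E(z))^{1/2}$.

The interactions form a finite list of \emph{processes}
\[
r:\quad A_{i_1}+\dots+A_{i_p}\longrightarrow A_{j_1}+\dots+A_{j_q},\qquad p,q\ge2,
\]
with the same total mass $m$ on both sides. The vector $\sigma_r\in\mathbb Z^N$ records the change in the number of molecules of each species. For incoming states $\xi=(z_1,\dots,z_p)$, let $V$ be the velocity of the centre of mass and let
\[
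\ee=\sum_lE(z_l)-\tfrac12m|V|^2-\sum_ae_{j_a}
\]
be the available energy. If $\ee>0$, the outgoing states $\xi'=(z_1',\dots,z_q')$ with the same total momentum and energy are given by
\begin{equation}\label{eq:out}
v_a'=V+\sqrt{2\ee/m_{j_a}}\;\omega_a,\qquad \sum_a\sqrt{m_{j_a}}\,\omega_a=0,\qquad \sum_a|\omega_a|^2=1 .
\end{equation}
Let $\d\omega$ be the uniform probability on this sphere of vectors $\omega=(\omega_1,\dots,\omega_q)$. The process has a kernel $b_r(\xi,\omega)\ge0$, which vanishes for $\ee\le0$. We regard $\d W_r=b_r\d\xi\d\omega$ as a measure on the pairs $(\xi,\xi')$ and define
\begin{equation}\label{eq:Q}
\int Q_r(F_1,\dots,F_p)\,\psi\d z=\int F_1(z_1)\cdots F_p(z_p)\,[\psi]\d W_r,\qquad
[\psi]=\sum_a\psi(z_a')-\sum_l\psi(z_l).
\end{equation}
Each process is declared fast or slow. The operators $\Qf(F)$ and $\Qs(F)$ are the corresponding sums of $Q_r(F,\dots,F)$. We fix $\gamma\in[0,1]$ and make the following assumptions.
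\begin{enumerate}
\item[(A1)] (Micro-reversibility.) With each process $r$ the list contains its reverse $\bar r$, which is fast if and only if $r$ is. The measure $W_{\bar r}$ is the image of $W_r\neq0$ under $(\xi,\xi')\mapsto(\xi',\xi)$. The kernels are Galilean invariant.
\item[(A2)] (Cutoff.) $b_r(\xi,\omega)\le C_b\sum_l\agl{z_l}^\gamma$.
\item[(A3)] (Elastic collisions.) For all $i,j$, the process $A_i+A_j\to A_i+A_j$ is in the list and is fast. Its kernel is at least $|v_1-v_2|^\gamma b_0(\cos\vartheta)$, where $\vartheta$ is the deflection angle and $b_0$ is bounded and positive almost everywhere.
\end{enumerate}
Examples are given in \S\ref{sub:comments}.

\head{Brief reviews}
Kinetic models of reacting gases go back at least to Prigogine-Xhrouet \cite{PX}. The standard model for a bimolecular reaction is due to Rossani-Spiga \cite{RS}, and dissociation was modelled in \cite{GRS}. Reactive fluid equations have been derived formally in the slow and in the fast regime by Ern-Giovangigli \cite{EG}, Desvillettes-Monaco-Salvarani \cite{DMS} and Bisi-Groppi-Spiga \cite{BGS}, among others.

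For inert gases, global solutions near a Maxwellian were first constructed by Ukai \cite{Uka}. Gualdani-Mischler-Mouhot \cite{GMM} extended the theory to polynomial weights, and Briant-Daus \cite{BD} to mixtures with different masses. Hu-Xiong-Xu \cite{HXX} recently treated one species with binary and ternary elastic collisions. The compressible Euler limit is due to Nishida \cite{Nis} and Caflisch \cite{Caf}. Guo-Jang-Jiang \cite{GJJ} gave another proof under a restriction on the temperature variation, and Duan-Li \cite{DL} obtained solutions with polynomial tails in the non-cutoff case. Inert binary mixtures are treated in \cite{WY,WWX}.

Much less is known in the presence of reactions. Polewczak \cite{Pol} constructed renormalized solutions for a model of reacting spheres. Macroscopic limits have been proved for models in which the molecules scatter on a fixed background \cite{BDe,NS}. For the linearized operator, Bernhoff \cite{Ber} proved compactness in a model with dissociation. Bondesan-Tang \cite{BT} obtained an explicit spectral gap for $A_1+A_2\rightleftharpoons A_3+A_4$, and they point to nonlinear relaxation and hydrodynamic limits as the questions that follow. To our knowledge, neither global well-posedness near chemical equilibrium nor the Euler limit has been proved for \eqref{eq:B}, even for a single bimolecular reaction. We prove both for every network satisfying (A1)--(A3).

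\head{Equilibria and the limit system}
The collision invariants of the fast processes form the finite-dimensional space
\[
\K=\big\{\psi(z)=\mu_i+m_i\beta\cdot v+\tau E(z):\ \beta\in\R^3,\ \tau\in\R,\ \mu\cdot\sigma_r=0\text{ for all fast }r\big\}.
\]
Let $\M$ be the set of Maxwellians
\begin{equation}\label{eq:M}
M(z)=\frac{n_i}{d_i}\Big(\frac{m_i}{2\pi\theta}\Big)^{3/2}\exp\Big(-\frac{m_i|v-u|^2}{2\theta}\Big),\qquad n_i>0,\quad\theta>0,
\end{equation}
for which $\log M\in\K$. With $Z_i(\theta)=d_i(2\pi\theta/m_i)^{3/2}e^{-e_i/\theta}$, this is the condition of chemical equilibrium
\begin{equation}\label{eq:chem}
\prod_i\big(n_i/Z_i(\theta)\big)^{\sigma_{r,i}}=1\qquad\text{for all fast }r.
\end{equation}
The reactive Euler system consists of \eqref{eq:chem} and
\begin{equation}\label{eq:Euler}
\begin{cases}
\displaystyle \p_t(\mu\cdot n)+\dv\big((\mu\cdot n)u\big)=\sum_{r\text{ slow}}(\mu\cdot\sigma_r)\,\kappa_r(\theta)\,n_{i_1}\cdots n_{i_p},\\
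\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=0,\\[3pt]
\p_t\mathsf E+\dv\big((\mathsf E+P)u\big)=0.
\end{cases}
\end{equation}
The first equation is required for every $\mu\in\R^N$ orthogonal to the fast $\sigma_r$. Moreover
\[
\rho=\sum_im_in_i,\qquad P=\theta\sum_in_i,\qquad \mathsf E=\tfrac12\rho|u|^2+\sum_in_i\big(\tfrac32\theta+e_i\big),
\]
and the rate constants $\kappa_r$ are given in \eqref{eq:rate}. If all reactions are slow, \eqref{eq:Euler} is the usual system of inviscid combustion. If all are fast, it is the Euler system of a gas in local chemical equilibrium.

\subsection{Statement of main results}

We first fix the function spaces.

\head{Notations}
For $k\ge0$ and an integer $s\ge0$, the space $X_k^s$ has the norm
\[
\nm f_{k,s}=\sum_{|\alpha|\le s}\int_\Z\agl z^k\nm{\p_x^\alpha f(\cdot,z)}_{L^2(\T^3)}\d z,
\]
and we abbreviate $\nm f_k=\nm f_{k,0}$. Solutions are taken in the sense of distributions, in the class
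\[
Y_k^s(T)=C([0,T];X_k^s)\cap L^1(0,T;X_{k+\gamma}^s).
\]
We denote by $\agl{\cdot,\cdot}$ and $|\cdot|$ the inner product and norm of $L^2(\Z)$. We set $|h|_\gamma=|\agl z^{\gamma/2}h|$, and $\nm h$ is the norm of $L^2(\T^3\times\Z)$. Constants implied by $\ls$ never depend on $\eps$.

\head{Main results}
In the first theorem the Knudsen number is fixed, so there is no loss in calling every process fast.

\begin{theorem}[Global existence]\label{thm:global}
Assume {\rm(A1)--(A3)}, let $\eps=1$, and let all processes be fast. Let $M\in\M$. There is $k_0$ such that, for $k\ge k_0$ and $s\ge2$, there exist $\eta,\lambda,C>0$ with the following property. If
\[
F_0\ge0,\qquad\nm{F_0-M}_{k,s}\le\eta,
\]
then \eqref{eq:B} has a unique global solution that belongs to $Y_k^s(T)$ for all $T$. It is nonnegative, and
\[
\nm{F(t)-M_\infty}_{k,s}\le Ce^{-\lambda t}\nm{F_0-M}_{k,s}\qquad\text{for all }t\ge0,
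\]
where $M_\infty\in\M$ satisfies $\iint(F_0-M_\infty)\psi\d z\d x=0$ for all $\psi\in\K$.
\end{theorem}

\begin{theorem}[Reactive Euler limit]\label{thm:euler}
Assume {\rm(A1)--(A3)}. Let $(n,u,\theta)$ be a $C^\infty$ solution of \eqref{eq:chem}--\eqref{eq:Euler} on $[0,T]\times\T^3$ with $n_i>0$ and $\theta>0$, and let $M(t,x)$ be its Maxwellian \eqref{eq:M}. Let $F_0^\eps\ge0$ satisfy
\begin{equation}\label{eq:data}
\nm{F_0^\eps-M(0)}_{k,s}\le C_{k,s}\,\eps\qquad\text{for all }k,s.
\end{equation}
There is $k_0$ such that, for $k\ge k_0$, there exist $\eps_0,C>0$ with the following property. For $\eps\le\eps_0$, equation \eqref{eq:B} with datum $F_0^\eps$ has a unique solution $F^\eps\in Y_k^2(T)$. It is nonnegative, and
\[
\sup_{0\le t\le T}\nm{F^\eps(t)-M(t)}_{k,2}\le C\eps .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:euler} puts no restriction on the amplitude of the flow, the range of the temperature, the heat release, or the distance of the slow reactions from equilibrium. The datum $F_0^\eps=M(0)$ is admissible. For a given $k$ the proof uses only finitely many of the bounds \eqref{eq:data}, so data with sufficiently fast polynomial decay are also covered.
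\end{remark}

\subsection{Strategy of the proof}

The inert theory rests on explicit formulas for the kernel of the linearized binary operator. For reactions, the number of particles varies and there are energy thresholds, so we avoid such formulas. The proof has four steps.
\begin{enumerate}
\item \emph{Coercivity.} Collisions within each species give a Poincar\'e-type inequality up to finitely many mean values. The other processes damp those mean values that are not conserved. This two-step argument is used for inert mixtures in \cite{DJMZ}. The damping of the remaining means by a reaction appears in \cite{BT}, and in Liu-Wang-Zhang \cite{LWZ} for a Fokker-Planck model with the reaction $A\rightleftharpoons2B$.

\item \emph{Splitting.} We split the linearized operator into a dissipative part and a part with bounded, compactly supported kernel, as in \cite{GMM,BD}. The new point is Lemma \ref{lem:split}, which produces this splitting for every process from the geometry \eqref{eq:out} and the bound (A2) alone.

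\item \emph{Linear estimates.} Following Caflisch \cite{Caf}, we decompose the solution into a part with polynomial weight and a part with Maxwellian weight. We use the local Maxwellian itself as the weight, and move the whole term created by its derivatives to the polynomial part. This is why the temperature may vary arbitrarily. Near a constant equilibrium we obtain decay from a compensating function in the sense of Kawashima \cite{Kaw}. Ours is a finite-rank version of the mixed term of \cite{MN}, and it does not depend on the number of conservation laws.

\item \emph{Approximate solutions.} We alternate macroscopic and microscopic corrections. The latter solve evolution problems and therefore contain the initial layer. The approximate solution then takes the prescribed nonnegative datum exactly.
\end{enumerate}

\subsection{Organization of the paper}

In \S\ref{sec:formal} we derive \eqref{eq:Euler} formally and discuss the assumptions. The properties of the collision operators are proved in \S\ref{sec:lemmas}. The linear estimates and the approximate solutions are the subject of \S\ref{sec:apriori}, and the two theorems are proved in \S\ref{sec:completion}.

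\section{A Formal Derivation of the Reactive Euler System}\label{sec:formal}

\subsection{The fast part}

For $\psi\in\K$ and a fast process we have $[\psi]=0$. Hence $\Qf(F)$ is always \emph{microscopic}, where a function $f$ is called microscopic if
\[
\int f\psi\d z=0\qquad\text{for all }\psi\in\K .
\]
If $M\in\M$, then $\prod_lM(z_l)=\prod_aM(z_a')$ for every fast process. By (A1), the contributions of $r$ and $\bar r$ to \eqref{eq:Q} cancel, and so $\Qf(M)=0$. We write
\begin{equation}\label{eq:LN}
\Qf(M+f)=-Lf+\N(f),
\end{equation}
where $L=L_M$ is linear and every term of $\N(f)$ has at least two factors $f$. Both $Lf$ and $\N(f)$ are microscopic. Differentiating $\Qf(Me^{\delta\psi})=0$ at $\delta=0$ gives $L(M\psi)=0$ for $\psi\in\K$.

\subsection{The slow part}

As $\eps\to0$ one expects $F$ to approach some $M(t,x)\in\M$. Define the residual
\[
\Res(F)=\p_tF+v\cdot\nabla_xF-\eps^{-1}\Qf(F)-\Qs(F).
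\]
For $\psi=\mu_i+m_i\beta\cdot v+\tau E$ and any process, $[\psi]$ is the constant $\mu\cdot\sigma_r$. By Galilean invariance,
\begin{equation}\label{eq:rate}
\int Q_r(M,\dots,M)\psi\d z=(\mu\cdot\sigma_r)\,\kappa_r(\theta)\prod_ln_{i_l},\qquad
\kappa_r(\theta)=\int\prod_l\frac{e^{-E(z_l)/\theta}}{Z_{i_l}(\theta)}\d W_r .
\end{equation}
Computing the Gaussian moments, we see that \eqref{eq:Euler} is equivalent to the statement
\begin{equation}\label{eq:micro}
\Res(M)=\p_tM+v\cdot\nabla_xM-\Qs(M)\quad\text{is microscopic.}
\end{equation}
In the unknown $\log M\in\K$, this is a symmetric hyperbolic system. It therefore has a smooth local solution for all smooth initial data with values in $\M$ \cite{Maj}.

\subsection{Comments on the model}\label{sub:comments}

We indicate which gases are covered.

\head{Examples}
Let $W_r$ be a nonzero Galilean invariant function $\varpi(\xi,\xi')\ge0$ times the Dirac masses expressing the conservation of momentum and energy, and use the same function for $\bar r$. Then $b_r$ is a constant multiple of $\varpi\,\ee_+^{(3q-5)/2}$. Thus (A1) and (A2) hold with $\gamma=1$ whenever
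\[
\varpi\ls(1+\ee_+)^{-3(\max\{p,q\}-2)/2}.
\]
This includes hard spheres, the bimolecular model of \cite{RS} (where $d_i=m_i^3$) with the hard-sphere kernels of \cite{BT}, and dissociation with a third body, $A_2+C\rightleftharpoons A+A+C$. Finitely many internal levels are included by treating each level as a species. For the line-of-centres cross section with activation energy $E_a$, formula \eqref{eq:rate} gives the Arrhenius law $\kappa_r=c\,\theta^{1/2}e^{-E_a/\theta}$.

\head{Cases not treated}
We do not cover soft potentials, non-cutoff kernels, exothermic kernels that are unbounded at zero relative speed, continuous internal energies or unimolecular processes. Theorem \ref{thm:euler} does not allow vanishing concentrations, and it says nothing after shocks have formed.

\section{Preliminaries and Lemmas}\label{sec:lemmas}

Throughout this section $\C$ is a compact subset of $\M$, in the parameters $(n,u,\theta)$. All constants are uniform for $M\in\C$.

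\subsection{The multilinear estimate}

Write $Q_r=Q_r^+-Q_r^-$, according to the two sums in $[\psi]$.

\begin{lemma}\label{lem:multi}
Let $\mathcal X,\mathcal X_1,\dots,\mathcal X_p$ be Banach spaces of functions on $\T^3$ such that the pointwise product maps $\mathcal X_1\times\dots\times\mathcal X_p$ to $\mathcal X$ with norm at most $C_*$. Set $\nm F_{k;\mathcal X}=\int\agl z^k\nm{F(\cdot,z)}_{\mathcal X}\d z$. Then, for $k\ge0$,
\[
\nm{Q_r^\pm(F_1,\dots,F_p)}_{k;\mathcal X}\ls C_*\sum_j\nm{F_j}_{k+\gamma;\mathcal X_j}\prod_{l\ne j}\nm{F_l}_{0;\mathcal X_l}.
\]
\end{lemma}

\begin{proof}
By (A1), $\d W_r=b_{\bar r}\d\xi'\d\omega'$. Hence both $Q_r^-$ and $Q_r^+$ are functions of $z$, obtained by integrating $\prod_lF_l(z_l)$ against a positive measure. By Minkowski's inequality we may replace each $F_l$ by the function $z\mapsto\nm{F_l(\cdot,z)}_{\mathcal X_l}$. Conservation of energy gives
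\begin{equation}\label{eq:wt}
\agl{z_a'}^2\le1+\sum_lE(z_l)\le\min\Big\{\sum_l\agl{z_l}^2,\ \prod_l\agl{z_l}^2\Big\}.
\end{equation}
Together with (A2) this yields $b_r\big(\sum_a\agl{z_a'}^k+\sum_l\agl{z_l}^k\big)\ls\sum_l\agl{z_l}^{k+\gamma}$, and the estimate follows.
\end{proof}

In particular, if $M$ depends smoothly on $(t,x)$, then
\begin{equation}\label{eq:dL}
\nm{(\p_x^\alpha L)f}_k\ls\nm f_{k+\gamma},
\end{equation}
and $(\p_x^\alpha L)f$ is microscopic. For $s\ge2$ and $\nm f_{k,s},\nm{f'}_{k,s}\ls1$, we also have
\begin{equation}\label{eq:N}
\begin{split}
\nm{\N(f)-\N(f')}_{k,s}\ls{}&\big(\nm f_{k,s}+\nm{f'}_{k,s}\big)\nm{f-f'}_{k+\gamma,s}\\
&+\big(\nm f_{k+\gamma,s}+\nm{f'}_{k+\gamma,s}\big)\nm{f-f'}_{k,s}.
\end{split}
\end{equation}

\subsection{The coercivity estimate}

Let $\L h=M^{-1/2}L(M^{1/2}h)$, and let $\P$ be the orthogonal projection of $L^2(\Z)$ onto $\sqrt M\,\K$. Pairing each process with its reverse gives
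\begin{equation}\label{eq:form}
\agl{\L h,h'}=\frac12\sum_{r\text{ fast}}\int\Big[\frac h{\sqrt M}\Big]\Big[\frac{h'}{\sqrt M}\Big]\prod_lM(z_l)\d W_r .
\end{equation}

\begin{lemma}\label{lem:coer}
There are $c,C>0$ such that
\[
|\agl{\L h,h'}|\le C|h|_\gamma|h'|_\gamma,\qquad \agl{\L h,h}\ge c\,|h-\P h|_\gamma^2 .
\]
\end{lemma}

\begin{proof}
By (A2), each incoming marginal of the measure $\prod_lM(z_l)\d W_r$ is at most $C\agl z^\gamma M\d z$. By (A1) the same holds for the outgoing marginals. This proves the first bound.

For the second we use the coercivity estimate for one species, in the form proved by Mouhot \cite{Mou}. It states that, for the standard Maxwellian $M_0$ and the elastic kernel $|v-v_*|^\gamma b_0$,
\[
\int[\phi]^2\,|v-v_*|^\gamma b_0\,M_0(v)M_0(v_*)\d v\d v_*\d\omega\ge c\int(1+|v|)^\gamma|\phi-\phi_0|^2M_0\d v,
\]
where $\phi_0$ is the projection of $\phi$ onto $\operatorname{span}\{1,v,|v|^2\}$ in $L^2(M_0)$. The angular hypothesis of \cite{Mou} is that $\int_{\mathbb S^2}\min\{b_0(\varsigma_1\cdot\varsigma),b_0(\varsigma_2\cdot\varsigma)\}\d\varsigma$ has a positive infimum over $\varsigma_1,\varsigma_2\in\mathbb S^2$. It holds here because this integral is continuous and positive.

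Put $D(h)=\agl{\L h,h}$. Let $\K_*\supset\K$ be the space of functions whose restriction to each species lies in $\operatorname{span}\{1,v,|v|^2\}$. After a translation and a dilation in $v$, the estimate above and (A3) give $\psi\in\K_*$ with
\[
|h-\sqrt M\psi|_\gamma^2\ls D(h).
\]
Consequently $D(\sqrt M\psi)\le2D(h)+2D(h-\sqrt M\psi)\ls D(h)$.

The quadratic form $\psi\mapsto D(\sqrt M\psi)$ on $\K_*$ depends continuously on $M$. We claim that its null space is $\K$. Let $\psi=\mu_i+m_i\beta_i\cdot v+\tau_iE$ be a null vector. The elastic collisions between $A_i$ and $A_j$ give
\[
(\beta_i-\beta_j)\cdot(v'-v)+\tfrac12(\tau_i-\tau_j)(|v'|^2-|v|^2)=0
\]
for all $v,v'$, so $\beta_i=\beta_j$ and $\tau_i=\tau_j$. Then $[\psi]=\mu\cdot\sigma_r$, which must vanish for every fast $r$. This proves the claim.

By compactness of $\C$, we get $\operatorname{dist}(\psi,\K)^2\ls D(h)$. Hence $|h-\sqrt M\psi'|_\gamma^2\ls D(h)$ for some $\psi'\in\K$. It remains to apply $I-\P$, which is bounded for $|\cdot|_\gamma$ and annihilates $\sqrt M\psi'$.
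\end{proof}

\subsection{The splitting of the linearized operator}

Write the total fast loss term as $\nu[F]F$. By (A3) there is $\nu_0>0$ such that $\nu[M]\ge\nu_0\agl z^\gamma$. We have
\[
Lf=\nu[M]f-\int K_M(z,\cdot)f(z)\d z,
\]
where $K_M(z,\d z')$ is the signed measure that describes the products created, and the partners removed, by a molecule in the state $z$.

Choose $G(z)=C_1e^{-c_1|v|^2}$ with $\agl z^\gamma M\le G$ for all $M\in\C$. Define a positive measure $\Gamma(z,\d z')$ by
\begin{equation}\label{eq:Gamma}
\int\psi(z')\,\Gamma(z,\d z')=\agl z^\gamma\sum_{r,j}pC_b\int\mathbf 1_{\ee>0}\Big(\sum_a\psi(z_a')+\sum_{l\ne j}\psi(z_l)\Big)\d\omega\prod_{l\ne j}G(z_l)\d z_l .
\end{equation}
The sum runs over the fast $r$ and the positions $j$ occupied by the species of $z$, and $z_j=z$. By (A2), $|K_M|\le\Gamma$ for all $M\in\C$.

\begin{lemma}\label{lem:split}
The measure $\Gamma(z,\cdot)$ has a density $\Gamma(z,z')$. There is $k_0\ge2$ such that, for every $k\ge k_0$, there is a bounded set $\Omega\subset\Z\times\Z$ on which $\Gamma$ is bounded and for which
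\begin{equation}\label{eq:small}
\int\mathbf 1_{\Omega^c}(z,z')\,\Gamma(z,z')\agl{z'}^k\d z'\le\frac{\nu_0}2\agl z^{k+\gamma}\qquad\text{for all }z.
\end{equation}
\end{lemma}

\begin{proof}
We use the following fact twice. The measure $\d\omega$ is invariant under simultaneous rotations of the $\omega_a$. Hence, given $|\omega_a|$, the vector $\omega_a$ is uniform on a sphere of $\R^3$, and $Y\cdot\omega_a$ is uniform on $[-|Y||\omega_a|,|Y||\omega_a|]$ for each $Y\in\R^3$. Also $\omega_a\neq0$ almost surely, because $q\ge2$.

\emph{Step 1: uniform integrability.} We show that, for Borel sets $\Lambda\subset\Z$,
\begin{equation}\label{eq:ui}
\Gamma(z,\Lambda)\ls\agl z^\gamma|\Lambda|^{1/2}.
\end{equation}
This is clear for the terms $\psi(z_l)$ in \eqref{eq:Gamma}. Consider a term $\psi(z_a')$. Since $p\ge2$, there is at least one partner. Let $y$ be the velocity of one of them, and freeze the others. On the open set $\{\ee>0\}$, formula \eqref{eq:out} reads
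\[
v_a'=c_*y+V_0+\varrho(y)\,\omega_a ,
\]
where $c_*\in(0,1)$ is a mass ratio, $V_0$ is fixed, $\varrho>0$, and $\varrho^2$ is a quadratic polynomial in $y$. The Jacobian of $y\mapsto v_a'$ is $c_*^2J$, with $J=c_*+\nabla\varrho(y)\cdot\omega_a$.

Let $0<\delta\le c_*/2$. For fixed $y$, the event $|J|\le\delta$ requires $|\nabla\varrho||\omega_a|\ge c_*/2$. By the fact above, its probability is at most $2\delta/c_*$.

Now fix $\omega$ with $\omega_a\ne0$. A preimage of a point $v'$ has the form $y(t)=(v'-V_0-t\omega_a)/c_*$, where $t>0$ solves the equation $t^2=\varrho^2(y(t))$ of degree at most two. If this equation is trivial, no preimage is isolated. Thus $v'$ has at most two preimages with $J\neq0$. By the area formula, the set of $y$ with $|J|>\delta$ and $z_a'\in\Lambda$ has measure $\ls|\Lambda|/\delta$.

Since $G$ is bounded and integrable, the term is $\ls\agl z^\gamma(\delta+|\Lambda|/\delta)$. The choice $\delta=\min\{c_*/2,|\Lambda|^{1/2}\}$ proves \eqref{eq:ui}. In particular $\Gamma$, and hence $K_M$, has a density.

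\emph{Step 2: large velocities.} The integral $\int\Gamma(z,z')\agl{z'}^k\d z'$ depends only on $|v|$ and on the species $i$ of $z$. Let $|v|\to\infty$ in a fixed direction $\hat v$, with the partners and $\omega$ fixed. Then $V/|v|\to(m_i/m)\hat v$ and $2\ee/|v|^2\to m_i(1-m_i/m)>0$. Therefore
\[
\frac{\agl{z_a'}^2}{\agl z^2}\longrightarrow U_a(\omega)=\Big|\frac{\sqrt{m_im_{j_a}}}m\,\hat v+\sqrt{1-\frac{m_i}m}\;\omega_a\Big|^2 .
\]
By \eqref{eq:wt}, $U_a\le1$. Given $|\omega_a|>0$, the variable $U_a$ is uniform on a nondegenerate interval, so $U_a<1$ almost surely. Dominated convergence, justified by \eqref{eq:wt}, gives
\[
\limsup_{|v|\to\infty}\ \agl z^{-k-\gamma}\int\Gamma(z,z')\agl{z'}^k\d z'\le C_0\sum_{r,j,a}\int U_a^{k/2}\d\omega ,
\]
with $C_0$ independent of $k$. The right-hand side tends to zero as $k\to\infty$. Choose $k_0\ge2$ so that it is less than $\nu_0/2$ for $k\ge k_0$. For such $k$ there is $R_0$ for which \eqref{eq:small} holds when $|v|>R_0$, whatever $\Omega$ is.

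\emph{Step 3: bounded velocities.} Let $\Omega=\{|v|\le R_0,\ |v'|\le R,\ \Gamma(z,z')\le R\}$. For $|v|\le R_0$, all moments of $\Gamma(z,\cdot)$ are uniformly bounded, by \eqref{eq:wt}. Hence $\{\Gamma(z,\cdot)>R\}$ has measure $\ls1/R$, and \eqref{eq:ui} gives
\[
\int\mathbf 1_{\Omega^c}\Gamma(z,z')\d z'\ls R^{-1/2}.
\]
By the Cauchy-Schwarz inequality and the bound on the moment of order $2k$, the left-hand side of \eqref{eq:small} is $\ls R^{-1/4}$. We take $R$ large.
\end{proof}

Now let $M(t,x)$ take values in $\C$, and fix $k\ge k_0$. Let $A$ and $B$ be the integral operators with kernels $\mathbf 1_\Omega K_M$ and $\mathbf 1_{\Omega^c}K_M$. The majorant $\Gamma$ does not depend on $(t,x)$, so Minkowski's inequality gives
\begin{equation}\label{eq:AB}
L=\nu[M]-B-A,\qquad\nm{Bf}_k\le\frac{\nu_0}2\nm f_{k+\gamma},\qquad\nm{Af}_k+\nm{M^{-1/2}Af}\ls\nm f_0 .
\end{equation}

\subsection{Preservation of positivity}

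\begin{lemma}\label{lem:pos}
For $k\ge k_0$ there is $\eta_0>0$ with the following property. Let $M(t,x)\in\C$ be smooth, and let $F\in Y_k^2(T)$ solve \eqref{eq:B} with $F_0\ge0$ and $\sup_t\nm{F-M}_{k,2}\le\eta_0$. If $\Qs=0$ or $\eps\le\eta_0$, then $F\ge0$.
\end{lemma}

\begin{proof}
Let $f=F-M$, $F_-=\max\{-F,0\}$ and $y_k(t)=\iint F_-\agl z^k\d z\d x$. For almost every $z$, \eqref{eq:B} is a transport equation with right-hand side in $L^1_tL^2_x$, so the chain rule applies. The negative part of $\prod_lF(z_l)$ is at most $\sum_jF_-(z_j)\prod_{l\ne j}|F(z_l)|$. Hence the fast processes contribute to $(\p_t+v\cdot\nabla_x)F_-$ at most
\[
\eps^{-1}\Big(\sum_{r,j}Q_r^+(|F|,\dots,F_-,\dots,|F|)-\nu[F]F_-\Big),
\]
with $F_-$ in the position $j$. The slow processes contribute the analogous expression without $\eps^{-1}$.

Insert $|F|\le M+|f|$ and integrate against $\agl z^k$. The fast gain terms that contain no $f$ are dominated by $\Gamma$. By Lemma \ref{lem:split}, they give at most $\frac{\nu_0}2y_{k+\gamma}+Cy_k$. To the other gain terms and to the slow terms we apply Lemma \ref{lem:multi}, with $F_-$ in $L^1_x$ and the other factors in $L^\infty_x\supset H^2_x$. Finally, $\nu[F]\ge(\nu_0-C\eta_0)\agl z^\gamma$. Altogether,
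\[
\eps\,y_k'\le\Big(-\frac{\nu_0}2+C\eta_0\Big)y_{k+\gamma}+C\big(1+\nm f_{k+\gamma,2}\big)y_k .
\]
For small $\eta_0$ the first term is nonpositive. Since $y_k(0)=0$, Gronwall's lemma gives $y_k=0$.
\end{proof}

\section{The A-Priori Estimates}\label{sec:apriori}

\subsection{Uniform estimates near a local Maxwellian}

Let $M:[0,T]\times\T^3\to\M$ be smooth, and let $\C$ be its range. For $\chi\in\{0,1\}$ we consider
\begin{equation}\label{eq:lin}
\p_tf+\chi\,v\cdot\nabla_xf+\eps^{-1}Lf=g,\qquad f|_{t=0}=f_0 .
\end{equation}
We shall also use the scaled norm $\tn f_k=\sum_{|\alpha|\le2}\eps^{|\alpha|}\nm{\p_x^\alpha f}_k$.

\begin{proposition}\label{prop:lin}
Let $k\ge k_0$, $f_0\in X_k^s$ and $g\in L^1(0,T;X_k^s)$. Then \eqref{eq:lin} has a unique solution $f\in Y_k^s(T)$.

{\rm(i)} If $s=2$ and $\Theta(t)=\tn{f_0}_k+\int_0^t\tn g_k$, then for $t\le T$
\begin{equation}\label{eq:est1}
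\tn{f(t)}_k\ls\Theta(t),\qquad\int_0^t\tn f_{k+\gamma}\ls\eps\,\Theta(t)+\int_0^t\Theta .
\end{equation}

{\rm(ii)} If $\chi=0$ and $f_0$, $g$ are microscopic, then
\begin{align}
\sup_{t\le T}\nm f_{k,s}+\frac1\eps\int_0^T\nm f_{k+\gamma,s}&\ls\nm{f_0}_{k,s}+\int_0^T\nm g_{k,s},\label{eq:est2}\\
\sup_{t\le T}\nm f_{k,s}&\ls\nm{f_0}_{k,s}+\eps\sup_{t\le T}\nm g_{k,s}.\label{eq:est3}
\end{align}
\end{proposition}

\begin{proof}
Write $\mathsf T=\p_t+\chi v\cdot\nabla_x$.

\emph{Step 1: the dissipative part.} The equation $\mathsf Tw+\eps^{-1}\nu[M]w=\tilde g$ is solved along characteristics. For almost every $z$, its solution satisfies
\[
\nm{w(t,z)}_{L^2_x}+\frac{\nu_0}\eps\agl z^\gamma\int_0^t\nm{w(\cdot,z)}_{L^2_x}\le\nm{w(0,z)}_{L^2_x}+\int_0^t\nm{\tilde g(\cdot,z)}_{L^2_x}.
\]
Integrate against $\agl z^k$. By \eqref{eq:AB}, the term $\eps^{-1}Bw$ can be added by a contraction of ratio $\frac12$ in $L^1(0,T;X^0_{k+\gamma})$. Thus $\mathsf Tw+\eps^{-1}(\nu[M]-B)w=\tilde g$ is uniquely solvable in $Y_k^0(T)$, and
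\begin{equation}\label{eq:w}
\nm{w(t)}_k+\frac{\nu_0}{2\eps}\int_0^t\nm w_{k+\gamma}\le\nm{w(0)}_k+\int_0^t\nm{\tilde g}_k .
\end{equation}
Since $A$ is bounded on $X_k^0$, Picard iteration gives existence and uniqueness for \eqref{eq:lin} in $Y_k^0(T)$.

\emph{Step 2: the decomposition.} We look for $f=w+\sqrt M\,h$, where
\begin{align}
\mathsf Tw+\eps^{-1}(\nu[M]-B)w&=g-h\,\mathsf T\sqrt M,&w(0)&=f_0,\label{eq:sysw}\\
\mathsf Th+\eps^{-1}\L h&=\eps^{-1}M^{-1/2}Aw,&h(0)&=0.\label{eq:sysh}
\end{align}
By Lemma \ref{lem:coer}, the form \eqref{eq:form} is bounded for $|\cdot|_\gamma$, and it becomes coercive after adding a multiple of $|h|^2$. For given $w$, Lions' theorem \cite{Lio} therefore gives a weak solution of \eqref{eq:sysh} with $\agl z^{\gamma/2}h\in L^2_{t,x,z}$. For almost every $z$, it solves a transport equation with right-hand side in $L^2_{t,x}$. Integrating the resulting identities in $z$ shows that $h\in C([0,T];L^2_{x,z})$ and that the energy identity holds. In particular $h$ is unique.

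Since $\L\ge0$, the energy identity and \eqref{eq:AB} give
\begin{equation}\label{eq:h}
\nm{h(t)}\ls\frac1\eps\int_0^t\nm w_0 .
\end{equation}
The function $\sqrt M$ and its derivatives are dominated by a fixed Gaussian. By the Cauchy-Schwarz inequality in $z$,
\[
\nm{h\,\mathsf T\sqrt M}_k+\nm{\sqrt M\,h}_{k+\gamma}\ls\nm h .
\]
Let $\Theta_0(t)=\nm{f_0}_k+\int_0^t\nm g_k$. From \eqref{eq:w} and \eqref{eq:h} we obtain
\[
\nm{w(t)}_k+\frac1\eps\int_0^t\nm w_{k+\gamma}+\nm{h(t)}\ls\Theta_0(t)+\int_0^t\nm h .
\]
The same inequality for differences shows that Picard iteration solves \eqref{eq:sysw}--\eqref{eq:sysh}. The sum $w+\sqrt M\,h$ solves \eqref{eq:lin}, so it equals $f$. Gronwall's lemma now gives
\begin{equation}\label{eq:wh}
\nm{w(t)}_k+\frac1\eps\int_0^t\nm w_{k+\gamma}+\nm{h(t)}\ls\Theta_0(t).
\end{equation}
Hence \eqref{eq:est1} holds with $\nm\cdot_k$ in place of $\tn\cdot_k$ and $\Theta_0$ in place of $\Theta$.

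\emph{Step 3: derivatives.} Difference quotients show that $f\in Y_k^s(T)$ and that $\p_x^\alpha f$ solves \eqref{eq:lin} with the source
\begin{equation}\label{eq:comm}
\p_x^\alpha g-\frac1\eps\sum_{\alpha'<\alpha}\binom\alpha{\alpha'}(\p_x^{\alpha-\alpha'}L)\,\p_x^{\alpha'}f .
\end{equation}
Multiply by $\eps^{|\alpha|}$. By \eqref{eq:dL}, the norm in $X_k^0$ of the commutator is then $\ls\sum_{\alpha'<\alpha}\eps^{|\alpha'|}\nm{\p_x^{\alpha'}f}_{k+\gamma}$. By induction on $|\alpha|$, its integral over $[0,t]$ is $\ls\Theta(t)$. This proves (i).

\emph{Step 4: microscopic data.} In the situation of (ii), $f$ remains microscopic. Thus $\int\sqrt M\,h\psi\d z=-\int w\psi\d z$ for $\psi\in\K$, which gives $\nm{\P h}\ls\nm w_k$. In particular $\nm{\P h}^2\ls\nm h\nm w_k$. The energy identity and Lemma \ref{lem:coer} now yield
\[
\frac{\d}{\d t}\nm h^2+\frac c\eps\nm h^2\ls\frac1\eps\nm h\nm w_k .
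\]
Hence $\int_0^T\nm h\ls\int_0^T\nm w_k\ls\eps\,\Theta_0(T)$, by \eqref{eq:wh}. This proves \eqref{eq:est2} for $s=0$. The sources \eqref{eq:comm} are microscopic, and the commutator is controlled by the second term on the left of \eqref{eq:est2} at lower order. So \eqref{eq:est2} follows for all $s$ by induction.

Finally, fix $t_1\le T$ and apply \eqref{eq:est2} on $[0,t_1]$ to $\tilde f=e^{\lambda(t-t_1)/\eps}f$. Its source is $e^{\lambda(t-t_1)/\eps}g+\lambda\eps^{-1}\tilde f$. For a small $\lambda>0$, independent of $\eps$, the last term is absorbed on the left. This gives \eqref{eq:est3}.
\end{proof}

\subsection{Decay near a global equilibrium}

\begin{proposition}\label{prop:decay}
Let $\C\subset\M$ be compact and $k\ge k_0$. There is $\lambda>0$ with the following property. Let $M\in\C$ be constant, let $\eps=\chi=1$, and assume that
\[
\iint f_0\psi\d z\d x=\iint g(t)\psi\d z\d x=0\qquad\text{for all }\psi\in\K,\ t\ge0 .
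\]
Then, uniformly in $M$, the solution of \eqref{eq:lin} satisfies
\begin{equation}\label{eq:decay}
\sup_{t\ge0}e^{\lambda t}\nm f_{k,s}+\int_0^\infty e^{\lambda t}\nm f_{k+\gamma,s}\ls\nm{f_0}_{k,s}+\int_0^\infty e^{\lambda t}\nm g_{k,s}.
\end{equation}
\end{proposition}

\begin{proof}
The equation commutes with $\p_x$, so we take $s=0$. We use \eqref{eq:sysw}--\eqref{eq:sysh}, where now $\mathsf T\sqrt M=0$. Applying \eqref{eq:w} to $e^{\lambda t}w$ with $\lambda\le\nu_0/4$ gives \eqref{eq:decay} for $w$.

Put $g_1=M^{-1/2}Aw$. The Fourier coefficient of $h$ at $\zeta\in2\pi\mathbb Z^3\setminus\{0\}$ satisfies
\[
\p_t\hat h+\mathrm i|\zeta|v_\zeta\hat h+\L\hat h=\hat g_1,\qquad v_\zeta=v\cdot\zeta/|\zeta| .
\]
Let $\P_1$ be the orthogonal projection onto the functions $\sqrt M\psi$, where $\psi$ is a polynomial of degree at most three on each species. Define
\[
S=\P_1\Big(\frac\zeta{|\zeta|}\cdot\nabla_v\Big)\P_1 .
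\]
This operator is skew-adjoint, and $|S\phi|_\gamma+|v_\zeta S\phi|\ls|\phi|$. If $\phi=\P\phi$, then $\phi$ and $v_\zeta\phi$ both lie in the range of $\P_1$, and integration by parts gives $\operatorname{Re}\agl{S\phi,v_\zeta\phi}=-\frac12|\phi|^2$. For general $\phi$, with $\phi^\perp=\phi-\P\phi$, it follows that
\[
-2\operatorname{Re}\agl{S\phi,v_\zeta\phi}\ge|\P\phi|^2-C|\phi||\phi^\perp| .
\]
The quantity $I=\agl{\mathrm iS\hat h,\hat h}$ is real, and
\[
\frac{\d I}{\d t}=-2|\zeta|\operatorname{Re}\agl{S\hat h,v_\zeta\hat h}+2\operatorname{Re}\agl{\mathrm iS\hat h,\hat g_1-\L\hat h^\perp}.
\]
Set $\E_\zeta=|\hat h|^2-\delta I/|\zeta|$. By Lemma \ref{lem:coer},
\[
\frac{\d\E_\zeta}{\d t}\le-2c|\hat h^\perp|_\gamma^2-\delta|\P\hat h|^2+C\delta|\hat h||\hat h^\perp|_\gamma+C|\hat h||\hat g_1| .
\]
For a small $\delta>0$, independent of $\zeta$ and $M$, the functional $\E_\zeta$ is comparable to $|\hat h|^2$ and
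\[
\frac{\d\E_\zeta}{\d t}+c'\E_\zeta\ls|\hat h||\hat g_1| .
\]

For $\zeta=0$ we set $\E_0=|\hat h|^2$. The moments $\iint f\psi\d z\d x$ with $\psi\in\K$ vanish for all time, so $|\P\hat h|\ls\nm w_k$. As in Step 4 above, $\frac{\d}{\d t}\E_0+c'\E_0\ls|\hat h|(|\hat g_1|+\nm w_k)$.

Summing over $\zeta$, we find that $\E=\sum_\zeta\E_\zeta$ is comparable to $\nm h^2$ and satisfies
\[
\frac{\d\E}{\d t}+c'\E\ls\E^{1/2}\nm w_k .
\]
For $\lambda\le c'/4$ this bounds $\sup_te^{\lambda t}\nm h+\int_0^\infty e^{\lambda t}\nm h$ by a multiple of $\int_0^\infty e^{\lambda t}\nm w_k$. Since $\nm{\sqrt M\,h}_{k+\gamma}\ls\nm h$, the proof is complete.
\end{proof}

\subsection{Approximate solutions of arbitrary order}

We now work under the assumptions of Theorem \ref{thm:euler}. We write $f=O_\infty(\delta)$ if $\sup_{t\le T}\nm f_{k,s}\le C_{k,s}\delta$ for all $k,s$. We write $f=O_1(\delta)$ if $\int_0^T\nm f_{k,s}\le C_{k,s}\delta$ for all $k,s$.

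At each $(t,x)$, let $\Pi f$ be the element of $M\K$ for which $f-\Pi f$ is microscopic. The operator $\Pi$ is bounded on $X_k^s$ for $k\ge2$.

\begin{proposition}\label{prop:app}
For each integer $j\ge1$ there is a function $\bar f$, continuous on $[0,T]$ with values in every $X_k^s$, such that
\[
M(0)+\bar f(0)=F_0^\eps,\qquad\bar f=O_\infty(\eps),\qquad\Res(M+\bar f)=O_1(\eps^j).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:LN}, for any $\bar f$ and $y$ we have
\begin{equation}\label{eq:res}
\Res(M+\bar f+y)=\Res(M+\bar f)+\p_ty+v\cdot\nabla_xy+\eps^{-1}Ly-\Phi_{\bar f}(y),
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi_{\bar f}(y)=\eps^{-1}\big(\N(\bar f+y)-\N(\bar f)\big)+\Qs(M+\bar f+y)-\Qs(M+\bar f).
\end{equation}
If $\bar f$ and $y$ are $O_\infty(\eps)$, then \eqref{eq:N} and Lemma \ref{lem:multi} give
\begin{equation}\label{eq:Phib}
\nm{\Phi_{\bar f}(y)}_{k,s}\ls\nm y_{k+\gamma,s}\qquad\text{for }s\ge2 .
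\end{equation}

\emph{The case $j=1$.} Let $f_0=F_0^\eps-M(0)$, regarded as constant in time, and solve
\[
\p_ty+\eps^{-1}Ly=-\Res(M)-\eps^{-1}Lf_0,\qquad y(0)=0 .
\]
The source is microscopic by \eqref{eq:micro}, and it is $O_\infty(1)$ by \eqref{eq:data}. So $y=O_\infty(\eps)$ by \eqref{eq:est3}. For $\bar f=f_0+y$, formula \eqref{eq:res} gives
\[
\Res(M+\bar f)=v\cdot\nabla_x\bar f-\Phi_0(\bar f)=O_\infty(\eps).
\]

Suppose now that $\bar f$ has been constructed for some $j\ge1$, and put $g=\Res(M+\bar f)$.

\emph{The macroscopic correction.} We look for $y=M\psi$, with $\psi(t,x)\in\K$ and $\psi(0)=0$, such that
\begin{equation}\label{eq:macro}
\Pi\big(\p_ty+v\cdot\nabla_xy-D\Qs(M)y+g\big)=0 .
\end{equation}
Take moments against a basis $(\psi_a)$ of $\K$. We obtain a linear system for the coordinates of $\psi$, with smooth coefficients independent of $\eps$. The matrix of $\p_t$ is $\int M\psi_a\psi_b\d z$, which is positive definite. The matrices of $\nabla_x$ are $\int vM\psi_a\psi_b\d z$, which are symmetric. The energy estimates for symmetric hyperbolic systems \cite{Maj} give $y=O_\infty(\eps^j)$ and $\p_ty=O_1(\eps^j)$.

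Let $\bar f_1=\bar f+y$ and $g_1=\Res(M+\bar f_1)$. Since $Ly=0$, \eqref{eq:res} and \eqref{eq:Phib} give $g_1=O_1(\eps^j)$. The terms $\N$ are microscopic, so \eqref{eq:macro} yields
\[
\Pi g_1=-\Pi\big(\Qs(M+\bar f+y)-\Qs(M+\bar f)-D\Qs(M)y\big)=O_\infty(\eps^{j+1}).
\]

\emph{The microscopic correction.} Solve
\[
\p_ty'+\eps^{-1}Ly'=-(I-\Pi)g_1,\qquad y'(0)=0 .
\]
By \eqref{eq:est2}, $y'=O_\infty(\eps^j)$ and $y'=O_1(\eps^{j+1})$. By \eqref{eq:res} and \eqref{eq:Phib},
\[
\Res(M+\bar f_1+y')=\Pi g_1+v\cdot\nabla_xy'-\Phi_{\bar f_1}(y')=O_1(\eps^{j+1}).
\]
The function $\bar f_1+y'$ is $O_\infty(\eps)$ and has the same initial value as $\bar f$. This completes the induction.
\end{proof}

\section{Completion of the Proofs}\label{sec:completion}

\subsection{Global existence}

We prove Theorem \ref{thm:global}. Let $\C$ be a compact neighbourhood of $M$ in $\M$, and take $k_0$ from Lemma \ref{lem:split}.

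The map sending $\psi\in\K$ to the moments of $e^\psi$ against $\K$ is smooth near $\log M$, and its differential there is a Gram matrix. By the inverse function theorem, for small $\eta$ there is $M_\infty\in\C$ with the same moments as $F_0$ and with
\[
\nm{F_0-M_\infty}_{k,s}\ls\nm{F_0-M}_{k,s}.
\]
We linearize at $M_\infty$. The perturbation $f=F-M_\infty$ must solve \eqref{eq:lin} with $g=\N(f)$. This source is microscopic, so Proposition \ref{prop:decay} applies.

Denote the left-hand side of \eqref{eq:decay} by $\nm f_*$. By \eqref{eq:N}, for $\nm f_*,\nm{f'}_*\le1$,
\[
\int_0^\infty e^{\lambda t}\nm{\N(f)-\N(f')}_{k,s}\ls\big(\nm f_*+\nm{f'}_*\big)\nm{f-f'}_* .
\]
For small $\eta$, the map that sends $f$ to the solution of \eqref{eq:lin} with source $\N(f)$ is therefore a contraction on a ball $\nm f_*\le C\nm{F_0-M}_{k,s}$. Its fixed point is a global solution with the stated decay. It is nonnegative by Lemma \ref{lem:pos}.

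Let $M_\infty+f'\in Y_k^s(T)$ be another solution, and suppose that $f'=f$ on $[0,t_0]$ with $t_0<T$. On a short interval after $t_0$, the norm $\nm{f'}_{k,s}$ is small by continuity. The integrals of $\nm f_{k+\gamma,s}$ and $\nm{f'}_{k+\gamma,s}$ over this interval are also small. Then \eqref{eq:decay} and \eqref{eq:N}, applied to $f-f'$ from the time $t_0$, show that $f=f'$ on this interval. Hence $f=f'$ on $[0,T]$. \qed

\subsection{The reactive Euler limit}

We prove Theorem \ref{thm:euler}. Let $\C$ be the range of $M$, let $k\ge k_0$, and take $\bar f$ from Proposition \ref{prop:app} with $j=4$. Write $\Phi=\Phi_{\bar f}$. By \eqref{eq:res}, $F^\eps=M+\bar f+f$ solves \eqref{eq:B} if and only if
\begin{equation}\label{eq:rem}
\p_tf+v\cdot\nabla_xf+\eps^{-1}Lf=-\Res(M+\bar f)+\Phi(f),\qquad f(0)=0 .
\end{equation}

\head{The nonlinear estimate}
Let $\nm\phi_{H^2_\eps}=\sum_{|\alpha|\le2}\eps^{|\alpha|}\nm{\p_x^\alpha\phi}_{L^2}$. Sobolev embedding and scaling give
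\[
\nm{\phi_1\phi_2}_{H^2_\eps}\ls\eps^{-3/2}\nm{\phi_1}_{H^2_\eps}\nm{\phi_2}_{H^2_\eps},\qquad
\nm{\phi_1\phi_2}_{H^2_\eps}\ls\nm{\phi_1}_{H^4}\nm{\phi_2}_{H^2_\eps}.
\]
We claim that, if $\tn f_k,\tn{f'}_k\le\eps^{5/2}$, then
\begin{equation}\label{eq:Lip}
\tn{\Phi(f)-\Phi(f')}_k\ls\tn{f-f'}_{k+\gamma}+\eps^{-5/2}\big(\tn f_{k+\gamma}+\tn{f'}_{k+\gamma}\big)\tn{f-f'}_k .
\end{equation}
Indeed, $\Phi(f)-\Phi(f')$ is a sum of multilinear terms, each with one factor $f-f'$ and the other factors among $M,\bar f,f,f'$. The terms that carry $\eps^{-1}$ come from $\N$, so they contain at least one of $\bar f,f,f'$. We apply Lemma \ref{lem:multi}. A factor $M$ costs $O(1)$ and a factor $\bar f$ costs $O(\eps)$, whichever weight they carry. A factor $f$ or $f'$ costs $O(\eps^{-3/2}\eps^{5/2})=O(\eps)$, unless it carries the weight $k+\gamma$. That last case gives the second term in \eqref{eq:Lip}, and all other cases give the first.

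\head{The fixed point}
For $\Lambda\ge1$, equip $L^1(0,T;X_k^2)$ with the norm
\[
\nm g_\Lambda=\sup_{t\le T}\,e^{-\Lambda t}\int_0^t\tn g_k .
\]
Let $\mathcal Sg$ be the solution of \eqref{eq:lin} with $\chi=1$ and zero datum. By \eqref{eq:est1}, with $C$ independent of $\Lambda$ and $\eps$,
\[
\tn{\mathcal Sg(t)}_k\le Ce^{\Lambda t}\nm g_\Lambda,\qquad\int_0^t\tn{\mathcal Sg}_{k+\gamma}\le C\Big(\eps+\frac1\Lambda\Big)e^{\Lambda t}\nm g_\Lambda .
\]
Consider the map $g\mapsto-\Res(M+\bar f)+\Phi(\mathcal Sg)$ on the ball $\nm g_\Lambda\le\eps^3$. If $Ce^{\Lambda T}\eps^{1/2}<1$, then $\tn{\mathcal Sg}_k<\eps^{5/2}$ on this ball, and \eqref{eq:Lip} gives
\[
\nm{\Phi(\mathcal Sg)-\Phi(\mathcal Sg')}_\Lambda\le C'\Big(\eps+\frac1\Lambda\Big)\big(1+e^{\Lambda T}\eps^{1/2}\big)\nm{g-g'}_\Lambda .
\]
Choose first $\Lambda$ large and then $\eps_0$ small, so that the constant is at most $\frac12$ for $\eps\le\eps_0$. Since $\Phi(0)=0$ and $\nm{\Res(M+\bar f)}_\Lambda\ls\eps^4$, the ball is mapped into itself for small $\eps_0$.

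The fixed point $g$ gives a solution $f=\mathcal Sg\in Y_k^2(T)$ of \eqref{eq:rem} with $\sup_t\tn f_k\ls\eps^3$. Consequently
\[
\nm{F^\eps-M}_{k,2}\le\nm{\bar f}_{k,2}+\eps^{-2}\tn f_k\ls\eps .
\]
After decreasing $\eps_0$ once more, Lemma \ref{lem:pos} shows that $F^\eps\ge0$.

\head{Uniqueness}
Let $f'\in Y_k^2(T)$ be another solution of \eqref{eq:rem}, equal to $f$ on $[0,t_0]$ with $t_0<T$. By continuity, $\tn{f'}_k\le\eps^{5/2}$ on some interval $[t_0,t_0+\delta]$. Put $\Theta=\int_{t_0}^{t_0+\delta}\tn{\Phi(f)-\Phi(f')}_k$. From \eqref{eq:est1} and \eqref{eq:Lip},
\[
\Theta\ls\Big(\eps+\delta+\eps^{-5/2}\int_{t_0}^{t_0+\delta}\big(\tn f_{k+\gamma}+\tn{f'}_{k+\gamma}\big)\Big)\Theta .
\]
For $\eps\le\eps_0$ and $\delta$ small enough, this forces $\Theta=0$. Thus $f=f'$ on $[t_0,t_0+\delta]$, and hence on $[0,T]$. This finishes the proof of Theorem \ref{thm:euler}. \qed

\end{document}
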